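\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathop{\mathrm{K}}\limits}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Continued Fractions with Natural Boundaries]
{Continued Fractions with Natural Boundaries:\\
Leighton's Conjecture outside Countable and Polar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Leighton asserts that the continued fraction
$1+\mathrm{K}(a_nz^{\alpha_n}/1)$ has the unit circle as a natural boundary
whenever $\alpha_n\to\infty$ and $|a_n|^{1/\alpha_n}\to1$. Gonchar proved it for
nondecreasing exponents. We do not prove the whole conjecture, but we show that
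it can fail only on very thin sets, with no further assumption on the exponents
or on the rate at which $|a_n|^{1/\alpha_n}$ tends to $1$.

It holds, with at most countably many exceptions, in every family of fractions
whose coefficients satisfy a weak separation condition. In particular it holds
for all but countably many choices of the signs of any given coefficients. It
also holds after any given coefficients are multiplied by one constant
$\lambda$, for all $\lambda$ outside a set of capacity zero.

Finally, we prove the conjecture without exceptions for a class of exponent
sequences that includes all those for which $\alpha_{n+1}/\alpha_n$ is bounded
above or bounded away from zero, and for fractions with long repeated blocks.
\end{abstract}

\maketitle

\section{Introduction}

An expansion in which the powers of the variable are far apart usually defines a
function that cannot be continued beyond its first circle of singularities. For
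power series this is made precise by the gap theorems of Hadamard and Fabry. For
continued fractions the question is harder, since large exponents in the fraction
need not produce any gaps in the corresponding series. Here we study the
continued fraction problem directly, through its recurrence relation.

We first fix notation. A \emph{$C$-fraction} is a continued fraction
\begin{equation}\label{cf}
1+\K_{n=1}^{\infty}\frac{A_n(z)}{1}
=1+\cfrac{A_1(z)}{1+\cfrac{A_2(z)}{1+\cdots}},
\qquad A_n(z)=a_nz^{\alpha_n},
\end{equation}
where the $a_n$ are nonzero complex numbers and the $\alpha_n$ are positive
integers. Leighton and Scott \cite{LS} showed that every power series with
constant term $1$ corresponds to exactly one such fraction, finite or infinite.
We write $F=(A_n)$ for the fraction \eqref{cf} and put
\[
s_n=\alpha_1+\dots+\alpha_n,\qquad s_0=0 .
\]
Primed letters refer to a second fraction $F'$. We call $F$ a \emph{Leighton
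fraction} if
\begin{equation}\label{L}
\lim_{n\to\infty}\alpha_n=\infty,\qquad \lim_{n\to\infty}|a_n|^{1/\alpha_n}=1 .
\end{equation}
A Leighton fraction converges in the unit disc $U$ to a meromorphic function
$f$. We call $F$ \emph{exceptional} if $f$ has a meromorphic continuation to a
neighborhood of some point of the unit circle. Otherwise the circle is a natural
boundary. Leighton's conjecture, which dates from about 1940, is that there are
no exceptional fractions.

Scott and Wall \cite{SW} verified the conjecture for certain fractions whose
exponents form a geometric progression. Thron \cite{T50,T53} showed that there is
a singular point other than a pole on the unit circle, and found further
fractions with a natural boundary. Callas and Thron \cite{CT} estimated the
number of singular points for a class of such fractions. The main advance is due
to Gonchar \cite{G}, who proved the conjecture for all nondecreasing sequences
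$(\alpha_n)$. Buslaev \cite{B10,B13} gave another proof, by means of Hankel
determinants, and obtained capacity estimates for the singular sets of wider
classes of continued fractions.

We have not been able to prove that the set of exceptional fractions is empty.
Our first two theorems show, in two different senses, that it is extremely small.
They place no restriction on the exponents or on the moduli of the coefficients
beyond \eqref{L}, and we know of no earlier natural boundary theorem of this
generality. The other two theorems prove the conjecture outright in new cases.

\subsection{Countably many exceptions}

Hurwitz and P\'olya \cite{HP} proved that the signs of the terms of any power
series can be changed so that its circle of convergence becomes a natural
boundary. Hausdorff \cite{Hau} showed that if $|c_n|^{1/n}\to1$, then only
countably many of the series $\sum\pm c_nz^n$ can be continued. These arguments
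make use of the linear dependence of a series on its coefficients, which is not
available for \eqref{cf}.

Let $\mathcal F$ be a family of Leighton fractions. For $F\in\mathcal F$ let
$d_n(F)$ be the infimum of $|a_n-a_n'|$ over all $F'\in\mathcal F$ such that
\[
A_j'=A_j\quad(j<n),\qquad \alpha_n'=\alpha_n,\qquad a_n'\neq a_n .
\]
If there is no such $F'$, then $d_n(F)=\infty$. We say that $\mathcal F$ is
\emph{separated} if the following two conditions hold.
\begin{itemize}
\item[(a)] For each $n$, the coefficient $a_n$ takes only countably many values
on $\mathcal F$.
\item[(b)] For each $F\in\mathcal F$ and each $\kappa>0$, we have
$d_n(F)>e^{-\kappa s_n}$ for all large $n$.
\end{itemize}
The exponents may vary freely from one member of $\mathcal F$ to another, and the
limits in \eqref{L} are not required to be uniform.

\begin{theorem}\label{Tcount}
In a separated family, Leighton's conjecture holds for all but at most countably
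many members.
\end{theorem}

For example, given any Leighton fraction, the conjecture holds for
$1+\mathrm{K}(\pm a_nz^{\alpha_n}/1)$ for all but countably many choices of
signs. If the coefficients are given by a formula $a_n=\varphi(n,\alpha_n)$, then
it holds for all but countably many sequences of exponents. See
Corollary~\ref{Cfam}.

\subsection{Continued fractions with a multiplier}

Condition \eqref{L} is unchanged when all the $a_n$ are multiplied by the same
nonzero constant. The Leighton fractions are thus partitioned into one-parameter
families. These families are not separated, and they require a different
argument.

\begin{theorem}\label{Tpolar}
Let $(a_n)$ and $(\alpha_n)$ satisfy \eqref{L}. Then the function
\begin{equation}\label{lam}
f(\lambda,z)=1+\K_{n=1}^{\infty}\frac{\lambda a_nz^{\alpha_n}}{1}
\end{equation}
has the circle $|z|=1$ as a natural boundary for every $\lambda\in\C$ outside a
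polar set.
\end{theorem}

A polar set, that is, a set of logarithmic capacity zero, has Hausdorff dimension
zero. The conclusion therefore holds for almost every real $\lambda$, and for
almost every $\lambda$ of modulus one.

\subsection{Cases with no exceptions}

Define
\begin{equation}\label{tau}
\tau_n=\alpha_n+\sum_{j=1}^{n-1}\min(\alpha_j,\alpha_{j+1}).
\end{equation}

\begin{theorem}\label{Texp}
Leighton's conjecture holds, for all coefficients satisfying \eqref{L}, whenever
\[
\limsup_{n\to\infty}\frac{\tau_n}{s_n}>0 .
\]
\end{theorem}

For nondecreasing exponents $\tau_n=s_n$, so Gonchar's theorem is a special case.
Other cases are listed in Corollary~\ref{Cexp}. The theorem leaves only those
sequences in which nearly all of the sum $s_n$ comes from exponents that are much
larger than both of their neighbors. Our last theorem applies to some of these.

\begin{theorem}\label{Trep}
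Let $F$ be a Leighton fraction and let $0<\delta\le1$. Suppose that there are
infinitely many triples of integers $(m,m',k)$, with $0\le m<m'$ and $k\ge1$,
such that
\begin{gather*}
A_{m+j}=A_{m'+j}\quad(1\le j\le k),\qquad \alpha_{m+k+1}\ne\alpha_{m'+k+1},\\
s_{m'+k}-s_{m'}\ge\delta s_{m'+k}.
\end{gather*}
Then the unit circle is a natural boundary for $f$.
\end{theorem}

Theorems~\ref{Tcount} and~\ref{Trep} come from Proposition~\ref{Prig} in
section~2. It says that, for an exceptional fraction, a long block of consecutive
terms determines the next term up to an exponentially small error. The principle
that continuation across an arc makes the past determine the future is known in
other settings. For power series it appears in the work of Agmon \cite{A} and of
Breuer and Simon \cite{BS}, and for Jacobi matrices it is Remling's oracle
theorem \cite{Re}. Our use of the two-constants theorem follows the classical
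treatment of overconvergence. The proof of Theorem~\ref{Tpolar} uses the idea,
due to Hartogs \cite{Har}, that the logarithm of a radius of continuation is a
superharmonic function of the parameter.

\section{A Result on Three-Term Recurrences}

Worpitzky's theorem states that $\mathrm{K}(c_j/1)$ converges uniformly over all
sequences with $|c_j|\le1/4$, and that its value has modulus at most $1/2$ (see
\cite{JT}). For a Leighton fraction, $A_n\to0$ uniformly on compact subsets of
$U$. Hence, for each $r<1$ and all large $n$, the tail
\[
w_n(z)=\K_{j=n+1}^{\infty}\frac{A_j(z)}{1}
\]
is holomorphic and bounded by $1/2$ on $|z|\le r$. It follows that all the tails
are meromorphic in $U$, and that
\begin{equation}\label{tails}
f=1+w_0,\qquad w_{n-1}=\frac{A_n}{1+w_n},\qquad w_n(0)=0 .
\end{equation}

By a \emph{standard disc} we mean a disc $\Delta=\{|z-\zeta|<4\rho\}$, where
$\zeta$ is a root of unity and $\rho\in(0,1/8]$ is rational. There are countably
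many standard discs, and $|z|>1/2$ on each of them. We say that $F$
\emph{crosses} $\Delta$ if some bounded holomorphic function on $\Delta$ agrees
with $f$ on $\Delta\cap U$. This function is again denoted by $f$. Since poles
are isolated, every exceptional fraction crosses a standard disc.

With $\Delta$ we associate the number $\gamma=\frac12\log(1+\rho)$ and the closed
discs
\[
\Delta^{\pm}=\{|z-(1\pm2\rho)\zeta|\le\rho\}\subset\Delta .
\]
Thus $|z|\le1-\rho$ on $\Delta^-$ and $|z|\ge e^{2\gamma}$ on $\Delta^+$.

\begin{proposition}\label{Prig}
Let $\Delta$ be a standard disc and let $0<\delta\le1$. There is a number
$\kappa=\kappa(\Delta,\delta)>0$, and for each Leighton fraction $F$ crossing
$\Delta$ there is an integer $N(F)=N(F,\Delta,\delta)$, with the following
property.

Let $F$ and $F'$ be Leighton fractions crossing $\Delta$. Let $m\ge N(F)$,
$m'\ge N(F')$ and $k\ge1$, and put $n=m+k+1$, $n'=m'+k+1$. Suppose that
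\begin{gather}
A_{m+j}=A'_{m'+j}\qquad(1\le j\le k),\label{block}\\
\alpha_{m+1}+\dots+\alpha_{m+k}\ge\delta\max(s_{n-1},s'_{n'-1}).\label{long}
\end{gather}
Then $\alpha_n=\alpha'_{n'}$ and $|a_n-a'_{n'}|\le e^{-\kappa s_n}$.
\end{proposition}

The proof uses two lemmas. Suppose that $F$ crosses $\Delta$, and define
functions on $\Delta$ by
\begin{equation}\label{grec}
g_{-1}=f,\qquad g_0=1,\qquad g_n=\frac{g_{n-2}-g_{n-1}}{A_n}\quad(n\ge1).
\end{equation}
Each $g_n$ is bounded and holomorphic on $\Delta$. The point of the first lemma
is that $g_n$ grows more slowly than any exponential in $s_n$, on both sides of
the unit circle.

\begin{lemma}\label{Lbounds}
Let the Leighton fraction $F$ cross $\Delta$ and let $\epsilon>0$. Then, for all
sufficiently large $n$,
\begin{align}
&e^{-\epsilon\alpha_n}\le|a_n|\le e^{\epsilon\alpha_n},
&&e^{\epsilon s_n}\ge4,\label{b1}\\
&|w_n|\le1/2&&\text{on }|z|\le e^{-\epsilon},\label{b2}\\
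&\max(|g_{n-1}|,|g_n|)\le e^{\epsilon s_n}&&\text{on }\Delta,\label{b3}\\
&|g_n|\ge e^{-\epsilon s_n}&&\text{on }\Delta^-.\label{b4}
\end{align}
\end{lemma}

\begin{proof}
The inequalities \eqref{b1} and \eqref{b2} follow from \eqref{L} and Worpitzky's
theorem. Note also that $n=o(s_n)$, since $\alpha_n\to\infty$.

On $\Delta\cap U$ we have the identity of meromorphic functions
\begin{equation}\label{gw}
g_{n-1}=(1+w_n)g_n\qquad(n\ge0).
\end{equation}
For $n=0$ this is the equation $f=1+w_0$. If it holds for $n-1$, then
\eqref{grec} and \eqref{tails} give
$g_n=w_{n-1}g_{n-1}/A_n=g_{n-1}/(1+w_n)$.

Put $\eta=\epsilon/3$ and let $n$ be large. If $z\in\Delta$ and
$|z|\le e^{-\eta}$, then $|w_n(z)|\le1/2$, so that $|g_n(z)|\le2|g_{n-1}(z)|$ by
\eqref{gw}. If $z\in\Delta$ and $|z|\ge e^{-\eta}$, then
$|A_n(z)|\ge e^{-2\eta\alpha_n}$, and we use \eqref{grec} instead. In both cases
\[
|g_n(z)|\le2e^{2\eta\alpha_n}\max(|g_{n-2}(z)|,|g_{n-1}(z)|).
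\]
By induction, $\max(|g_{n-1}|,|g_n|)\le C\,2^ne^{2\eta s_n}$ on $\Delta$, with
$C$ independent of $n$. This proves \eqref{b3}.

Choose $m\ge1$ so that $|w_n|\le1/2$ on $\Delta^-$ for $n\ge m$. If $g_m$
vanished at a point of $\Delta^-$, then so would $g_{m-1}$, by \eqref{gw}. The
relation $g_{n-2}=g_{n-1}+A_ng_n$ would then force $g_0$ to vanish there, which
is false. Hence $c=\min_{\Delta^-}|g_m|$ is positive. Now \eqref{gw} gives
$|g_n|\ge c\,(2/3)^{n-m}$ on $\Delta^-$ for $n\ge m$, and \eqref{b4} follows.
\end{proof}

\begin{lemma}\label{Ltwo}
Let $\Omega$ be an open disc, let $E\subset\Omega$ be a closed disc of positive
radius, and let $E'\subset\Omega$ be compact. There is a $\theta\in(0,1]$ with
the following property. If $h$ is holomorphic, $|h|\le M$ on $\Omega$, and
$|h|\le Me^{-t}$ on $E$, where $t\ge0$, then $|h|\le Me^{-\theta t}$ on $E'$.
\end{lemma}

\begin{proof}
This is the two-constants theorem. Let $\omega$ be continuous on
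$\overline\Omega$, harmonic on $\Omega\setminus E$, equal to $1$ on $E$ and equal
to $0$ on $\partial\Omega$. The maximum principle gives
$\log|h|\le\log M-t\omega$ on $\Omega$. Since $\omega>0$ on $\Omega$, we may take
$\theta=\min_{E'}\omega$.
\end{proof}

From now on $\theta=\theta(\Delta)$ denotes a number which serves in
Lemma~\ref{Ltwo} for both of the triples
\begin{equation}\label{triples}
(\Omega,E,E')=(\Delta,\Delta^+,\Delta^-),\qquad
(\Omega,E,E')=\bigl(\{|z|<1-\rho/2\},\Delta^-,\{0\}\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prig}]
Put
\[
\kappa=\theta^2\gamma\delta/2,\qquad \epsilon=\kappa/6 .
\]
Then $\epsilon\le\gamma/12\le\rho/24$, so that $e^{-\epsilon}>1-\rho/2$. Let
$N(F)\ge1$ be such that \eqref{b1}--\eqref{b4} hold, with this $\epsilon$, at all
indices $\ge N(F)$. Given $F$, $F'$, $m$, $m'$ and $k$ as in the statement, let
\[
\alpha=\min(\alpha_n,\alpha'_{n'}),\qquad s=\max(s_{n-1},s'_{n'-1})+\alpha .
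\]
Since $\delta\le1$, condition \eqref{long} gives
\begin{equation}\label{long2}
\alpha_{m+1}+\dots+\alpha_{m+k}+\alpha\ge\delta s .
\end{equation}

In matrix form, \eqref{grec} reads
\[
\begin{pmatrix}g_{j-2}\\ g_{j-1}\end{pmatrix}
=\begin{pmatrix}1&A_j\\ 1&0\end{pmatrix}
\begin{pmatrix}g_{j-1}\\ g_{j}\end{pmatrix}.
\]
By \eqref{block}, the two fractions have the same matrices along the block.
Therefore the determinants
\[
W_j=g_{m+j-1}\,g'_{m'+j}-g_{m+j}\,g'_{m'+j-1}\qquad(0\le j\le k)
\]
satisfy $W_{j-1}=-A_{m+j}W_j$ for $1\le j\le k$, and so
\begin{equation}\label{wr}
W_k=\frac{(-1)^kW_0}{A_{m+1}\cdots A_{m+k}} .
\end{equation}
By \eqref{b3}, both $|W_0|$ and $|W_k|$ are at most $2e^{2\epsilon s}$ on
$\Delta$.

Consider the functions
\[
h=z^{-\alpha}W_k,\qquad
u=z^{-\alpha}(w_{n-1}-w'_{n'-1})
=\frac{z^{-\alpha}A_n}{1+w_n}-\frac{z^{-\alpha}A'_{n'}}{1+w'_{n'}} .
\]
The first is holomorphic on $\Delta$, and the second is holomorphic on
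$|z|<e^{-\epsilon}$. On the common part of these discs, \eqref{gw} gives
\begin{equation}\label{hu}
h=g_{n-1}\,g'_{n'-1}\,u .
\end{equation}
For $|z|<e^{-\epsilon}$ we have
\[
|z^{-\alpha}A_n|\le e^{\epsilon\alpha_n}e^{-\epsilon(\alpha_n-\alpha)}
=e^{\epsilon\alpha},
\]
and the same bound holds for $z^{-\alpha}A'_{n'}$. Thus, by \eqref{b2} and
\eqref{b1},
\begin{equation}\label{ub}
|u|\le4e^{\epsilon s}\le e^{2\epsilon s}\qquad\text{on }|z|<e^{-\epsilon}.
\end{equation}

We claim that $|h|\le e^{4\epsilon s}$ on all of $\Delta$. Where
$|z|<e^{-\epsilon}$, this follows from \eqref{hu}, \eqref{ub} and \eqref{b3}.
Where $|z|\ge e^{-\epsilon}$, it follows from
$|h|\le e^{\epsilon\alpha}|W_k|\le2e^{3\epsilon s}$.

On $\Delta^+$ we have $|A_{m+j}|\ge e^{\gamma\alpha_{m+j}}$ and
$|z|^\alpha\ge e^{\gamma\alpha}$. Hence \eqref{wr} and \eqref{long2} give
\[
|h|\le e^{4\epsilon s}e^{-\gamma\delta s}\qquad\text{on }\Delta^+ .
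\]
Lemma~\ref{Ltwo}, for the first triple in \eqref{triples}, now gives
$|h|\le e^{4\epsilon s}e^{-\theta\gamma\delta s}$ on $\Delta^-$. By \eqref{hu}
and \eqref{b4},
\[
|u|\le e^{6\epsilon s}e^{-\theta\gamma\delta s}\qquad\text{on }\Delta^- .
\]
In view of \eqref{ub}, we may apply Lemma~\ref{Ltwo} to $u$, for the second
triple and with $M=e^{6\epsilon s}$. The result is
\[
|u(0)|\le e^{6\epsilon s-\theta^2\gamma\delta s}=e^{-\kappa s}.
\]

If $\alpha_n\ne\alpha'_{n'}$, then $u(0)$ is, up to sign, whichever of $a_n$ and
$a'_{n'}$ belongs to the smaller exponent. Then
$|u(0)|\ge e^{-\epsilon\alpha}>e^{-\kappa s}$, a contradiction. So
$\alpha_n=\alpha'_{n'}$. In this case $u(0)=a_n-a'_{n'}$ and $s\ge s_n$, which
gives the second assertion.
\end{proof}

\section{Separated Families of Continued Fractions}

Proposition~\ref{Prig} allows us to identify each exceptional member of a
separated family by a finite amount of data.

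\begin{proof}[Proof of Theorem~\ref{Tcount}]
Let $F\in\mathcal F$ be exceptional. Choose a standard disc $\Delta$ which $F$
crosses, and let $\kappa=\kappa(\Delta,1/2)$ and $m=N(F,\Delta,1/2)$. By
condition (b) we can choose $l>m$ so that
\[
s_l\ge2s_m,\qquad d_n(F)>e^{-\kappa s_n}\quad\text{for all }n>l .
\]
Attach to $F$ the label $(\Delta,m,l,A_1,\dots,A_l)$. By condition (a), only
countably many labels can occur. It is therefore enough to show that distinct
exceptional members have distinct labels.

Suppose that $F\ne F'$ have the same label, and let $n$ be the first index with
$A_n\ne A_n'$. Then $n>l$. Take $m'=m$ and $k=n-m-1\ge1$. Condition \eqref{block}
holds, and so does \eqref{long} with $\delta=1/2$, because
$s_{n-1}-s_m\ge s_{n-1}/2$. Proposition~\ref{Prig} gives $\alpha_n=\alpha_n'$ and
$|a_n-a_n'|\le e^{-\kappa s_n}$. Since $A_n\ne A_n'$, we have $a_n\ne a_n'$. Hence
$d_n(F)\le e^{-\kappa s_n}$, contrary to the choice of $l$.
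\end{proof}

\begin{corollary}\label{Cfam}
Each of the following families contains at most countably many exceptional
fractions.
\begin{itemize}
\item[(i)] The fractions $1+\mathrm{K}(\omega_na_nz^{\alpha_n}/1)$, where $(a_n)$
and $(\alpha_n)$ are fixed sequences satisfying \eqref{L} and each $\omega_n$
ranges over a fixed finite set of nonzero numbers.
\item[(ii)] The Leighton fractions with $a_n=\varphi(n,\alpha_n)$ for all $n$,
where $\varphi$ is any fixed function.
\item[(iii)] The Leighton fractions with $a_n\in e^{-\psi(s_n)}\mathbb Z[i]$ for
all $n$, where $\psi$ is any fixed real function with $\psi(s)=o(s)$ as
$s\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (a) is clear in each case. In (i) there is a constant $c>0$ with
$d_n(F)\ge c|a_n|$, and $\log|a_n|=o(s_n)$. In (ii) we have $d_n(F)=\infty$. In
(iii) we have $d_n(F)\ge e^{-\psi(s_n)}$. So (b) holds as well.
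\end{proof}

\begin{example}
Let $(r_n)$ be a sequence of positive numbers tending to $1$, however slowly and
irregularly. By part (ii), the function
\[
1+\K_{n=1}^{\infty}\frac{(z/r_n)^{\alpha_n}}{1}
\]
has the unit circle as a natural boundary for all but countably many sequences of
positive integers $\alpha_n\to\infty$.
\end{example}

\section{Continued Fractions with a Multiplier}

We recall four classical results. Subharmonic functions are allowed to be
identically $-\infty$.

The first is Hadamard's theorem \cite{Had}. Let $h(z)=\sum h_n(z-z_0)^n$ converge
near $z_0$. Let $R_p\in(0,\infty]$ be the radius of the largest disc about $z_0$
to which $h$ extends meromorphically with at most $p$ poles, counted with
multiplicity. Then, for $p\ge1$,
\begin{equation}\label{had}
\limsup_{n\to\infty}\bigl|\det(h_{n+i+j})_{0\le i,j<p}\bigr|^{1/n}
=\frac1{R_0R_1\cdots R_{p-1}} .
\end{equation}

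The second is the Brelot--Cartan theorem \cite[section 3.4]{Ra}. Let $u$ be the
upper limit of a sequence of subharmonic functions which is locally uniformly
bounded above. Then its upper semicontinuous regularization $u^*\ge u$ is
subharmonic, and $u^*=u$ outside a polar set.

The third is Rothstein's theorem \cite{Ro}. Let $D$ be a disc, let
$D_1\subset D_2$ be concentric discs, and let $h$ be holomorphic on
$D\times D_1$. If $h(\lambda,\cdot)$ extends meromorphically to $D_2$ for every
$\lambda\in D$, then $h$ extends to a meromorphic function of two variables on
$D\times D_2$.

The fourth concerns the formal power series $\sum_{k\ge1}c_k\lambda^k$ of the
continued fraction $\mathrm{K}(\lambda b_j/1)$ (see \cite[Chapter 7]{JT}). The
coefficient $c_k$ is a polynomial in $b_1,\dots,b_k$, and
\begin{equation}\label{hank}
\det(c_{i+j-1})_{1\le i,j\le k}=b_1^k\prod_{j=1}^{k-1}(b_{2j}b_{2j+1})^{k-j}.
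\end{equation}

Now fix sequences satisfying \eqref{L} and a point $z_0\in U$, and put
$d=1-|z_0|$. For $\lambda\ne0$, let $R(\lambda)\in[d,\infty]$ be the radius of
the largest disc about $z_0$ to which $f(\lambda,\cdot)$ extends meromorphically.
Let $w_m(\lambda,z)$ denote the tails of \eqref{lam}. By \eqref{tails},
$R(\lambda)$ is unchanged if $f$ is replaced by any one of these tails. By
Worpitzky's theorem, for every $\Lambda>0$ there is an $m$ such that
\begin{equation}\label{bidisc}
w_m\text{ is holomorphic and }|w_m|\le1/2\text{ on }
\{|\lambda|<\Lambda\}\times\{|z-z_0|<d/2\}.
\end{equation}

\begin{lemma}\label{Lconst}
There is a constant $R_*\in[d,\infty]$ such that $R(\lambda)\ge R_*$ for all
$\lambda\ne0$, with equality outside a polar set.
\end{lemma}

\begin{proof}
Fix $\Lambda$, choose $m$ as in \eqref{bidisc}, and write
\[
w_m(\lambda,z)=\sum_{n\ge0} h_n(\lambda)(z-z_0)^n .
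\]
The functions $h_n$ are holomorphic on $|\lambda|<\Lambda$, and
$|h_n|\le(2/d)^n$ by Cauchy's inequality. Hence, for fixed $p$, the subharmonic
functions
\[
\frac1{pn}\log\bigl|\det(h_{n+i+j}(\lambda))_{0\le i,j<p}\bigr|\qquad(n\ge1)
\]
are uniformly bounded above. Let $u_p$ be their upper limit as $n\to\infty$.

By \eqref{had}, $u_p(\lambda)$ is the average of $-\log R_0,\dots,-\log R_{p-1}$,
computed for $w_m(\lambda,\cdot)$. These radii are nondecreasing, and for
$\lambda\ne0$ they tend to $R(\lambda)$. So $u_p$ is nonincreasing in $p$, and
its limit is $-\log R(\lambda)$ for $\lambda\ne0$. The subharmonic functions
$u_p^*$ therefore decrease to a subharmonic function $v_\Lambda$ on
$|\lambda|<\Lambda$. By the Brelot--Cartan theorem,
\[
v_\Lambda(\lambda)\ge-\log R(\lambda)\qquad(0<|\lambda|<\Lambda),
\]
with equality outside a polar set. Here we have used that a countable union of
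polar sets is polar.

Subharmonic functions which agree almost everywhere are equal. So the functions
$v_\Lambda$, for $\Lambda=1,2,\dots$, are restrictions of one subharmonic
function $v$ on $\C$. We have $v\le-\log d$ almost everywhere, and hence
everywhere. A subharmonic function on $\C$ which is bounded above is constant.
We take $R_*=e^{-v}$.
\end{proof}

\begin{lemma}\label{Ldiv}
The constant $R_*$ is equal to $d$.
\end{lemma}

\begin{proof}
Suppose not. Choose $r$ with $d<r<R_*$, and put $D_2=\{|z-z_0|<r\}$. Let $m$ be
as in \eqref{bidisc} with $\Lambda=1$. For $0<|\lambda|<1$, the function
$w_m(\lambda,\cdot)$ extends meromorphically to $D_2$, by Lemma~\ref{Lconst}. So
does $w_m(0,\cdot)=0$. By Rothstein's theorem, $w_m$ extends meromorphically to
$\{|\lambda|<1\}\times D_2$.

The points at which this extension is not holomorphic form an analytic set which
does not contain $(0,z_0)$. Its intersection with $\{0\}\times D_2$ is therefore
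$\{0\}\times Z$, where $Z$ is a closed discrete subset of $D_2$. For
$z\in D_2\setminus Z$ we have an expansion
\[
w_m(\lambda,z)=\sum_{k\ge1}c_k(z)\lambda^k
\]
with positive radius of convergence, and the $c_k$ are holomorphic on the
connected set $D_2\setminus Z$. For $z$ near $z_0$ the continued fraction for
$w_m$ converges uniformly in $|\lambda|<1$. There $c_k(z)$ is the $k$-th
coefficient of the formal series of $\mathrm{K}(\lambda A_{m+j}(z)/1)$. That
coefficient is a polynomial in $z$, so the same is true throughout
$D_2\setminus Z$.

Since $r>d$, there is a point $z_1\in D_2\setminus Z$ with $|z_1|>1$. Put
$b_j=A_{m+j}(z_1)$. There is a constant $C$ with $|c_k(z_1)|\le C^k$ for all $k$.
The left side of \eqref{hank} is then at most $k!\,C^{k^2}$ in modulus. On the
other hand, $|b_j|\to\infty$ by \eqref{L}. So for every $B>1$ there is a $c>0$
such that the right side of \eqref{hank} is at least $c^kB^{k(k-1)}$ in modulus,
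for all $k$. Taking $B>C$ and letting $k\to\infty$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tpolar}]
By Lemmas~\ref{Lconst} and~\ref{Ldiv}, for each $z_0\in U$ the set of
$\lambda\ne0$ with $R(\lambda)>1-|z_0|$ is polar. Let $X$ be the union of $\{0\}$
and of these sets, taken over all $z_0\in U$ with rational coordinates. Then $X$
is polar. Suppose that $\lambda\ne0$ and that $f(\lambda,\cdot)$ extends
meromorphically to a neighborhood of a point $\zeta$ of the unit circle. Then
$R(\lambda)>1-|z_0|$ for all $z_0\in U$ close enough to $\zeta$, and so
$\lambda\in X$.
\end{proof}

\section{Cases with No Exceptions}

In Proposition~\ref{Prig} it was the determinant of two solutions that was small
outside the unit circle. Under the hypothesis of Theorem~\ref{Texp}, the solution
$g_n$ is itself small there.

\begin{proof}[Proof of Theorem~\ref{Texp}]
Suppose that $F$ crosses a standard disc $\Delta$. We show that $\tau_n=o(s_n)$.
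From \eqref{tau},
\begin{align*}
\tau_n-\tau_{n-1}&=\alpha_n+\min(\alpha_{n-1},\alpha_n)-\alpha_{n-1}
\le\alpha_n,\\
\tau_n-\tau_{n-2}&=\alpha_n+\min(\alpha_{n-1},\alpha_n)
+\min(\alpha_{n-2},\alpha_{n-1})-\alpha_{n-2}\le2\alpha_n .
\end{align*}
Put
\[
M_n=e^{\gamma\tau_n/2}\max_{\Delta^+}|g_n| .
\]
For large $n$ we have $|A_n|\ge e^{\gamma\alpha_n}$ on $\Delta^+$. Then
\eqref{grec} and the two inequalities above give $M_n\le M_{n-1}+M_{n-2}$. Hence
$M_n\le C\,2^n$ for some constant $C$.

Let $\epsilon>0$. Since $n=o(s_n)$, for large $n$ we have
\[
|g_n|\le e^{\epsilon s_n}e^{-\gamma\tau_n/2}\qquad\text{on }\Delta^+ .
\]
By \eqref{b3} and Lemma~\ref{Ltwo},
$|g_n|\le e^{\epsilon s_n}e^{-\theta\gamma\tau_n/2}$ on $\Delta^-$. Comparison
with \eqref{b4} gives $\theta\gamma\tau_n\le4\epsilon s_n$ for all large $n$.
The numbers $\theta$ and $\gamma$ do not depend on $\epsilon$, so
$\tau_n/s_n\to0$.
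\end{proof}

\begin{corollary}\label{Cexp}
Leighton's conjecture holds, for all coefficients satisfying \eqref{L}, in each
of the following cases:
\begin{itemize}
\item[(i)] $\inf_n\alpha_{n+1}/\alpha_n>0$;
\item[(ii)] $\sup_n\alpha_{n+1}/\alpha_n<\infty$;
\item[(iii)] $\limsup_{n\to\infty}\alpha_n^{1/n}>1$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i) there is a $c\in(0,1]$ with $\min(\alpha_j,\alpha_{j+1})\ge c\alpha_j$
for all $j$, and so $\tau_n\ge cs_n$. In case (ii) there is a $c>0$ with
$\min(\alpha_j,\alpha_{j+1})\ge c\alpha_{j+1}$ for all $j$, and so
$\tau_n\ge c(s_n-\alpha_1)$. For (iii), note that $\tau_n=o(s_n)$ implies
$\alpha_n=o(s_n)$. Then $s_n/s_{n-1}\to1$, so $s_n^{1/n}\to1$, and hence
$\alpha_n^{1/n}\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trep}]
Suppose that $F$ crosses a standard disc $\Delta$, and let
$N=N(F,\Delta,\delta/2)$. Since there are infinitely many triples, $m'+k$ is
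unbounded. We may therefore choose a triple for which the number
\[
b=s_{m+k}-s_m=s_{m'+k}-s_{m'}\ge\delta s_{m'+k}
\]
exceeds $2s_N$. In particular $m+k>N$. If $m<N$, delete the first $N-m$ terms of
both blocks. This lowers $b$ by at most $s_N<b/2$, and does not change the terms
which follow the blocks. The hypotheses of Proposition~\ref{Prig} now hold with
$F'=F$ and with $\delta/2$ in place of $\delta$. It follows that
$\alpha_{m+k+1}=\alpha_{m'+k+1}$, contrary to assumption.
\end{proof}

\begin{example}
(i) Let $\alpha_n=n$ for odd $n$ and $\alpha_n=100n$ for even $n$. By
Corollary~\ref{Cexp}, the conjecture holds for these exponents and all
coefficients satisfying \eqref{L}.

(ii) Let $b_k$ and $c_k$ be nonzero numbers with $|b_k|^{1/k^2}\to1$ and
$|c_k|^{1/k}\to1$. Build a fraction in stages $k=2,3,\dots$, where stage $k$
consists of $k!$ copies of the pair $b_kz^{k^2}$, $c_kz^k$. Here
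$\tau_n/s_n\to0$, so Theorem~\ref{Texp} does not apply. However, stage $k$
without its last pair is the same block as stage $k$ without its first pair.
These two blocks are followed by the exponents $k^2$ and $(k+1)^2$. The sum of
the exponents in either block is asymptotic to the sum of all exponents up to the
end of stage $k$. So the unit circle is a natural boundary, by
Theorem~\ref{Trep}.
\end{example}

\section{Concluding Remarks}

Some restriction on the family in Theorem~\ref{Tcount} cannot be avoided short of
proving the whole conjecture. By \eqref{tails}, a fraction remains exceptional
when finitely many of its coefficients are replaced by other nonzero numbers.
A single exceptional fraction would therefore give uncountably many.

The conjecture itself remains open. By the results above, a counterexample would
have $\tau_n=o(s_n)$. It would cease to be a counterexample under all but
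countably many changes of signs, and under multiplication of its coefficients by
any constant outside a polar set. A simple sequence of exponents for which we
cannot treat all coefficients is $\alpha_{2k-1}=k$, $\alpha_{2k}=k^2$.

Two intermediate questions suggest themselves. Is the set of exceptional
multipliers in Theorem~\ref{Tpolar} always countable? Are there only countably
many sequences of exponents which admit an exceptional choice of coefficients?

\end{document}
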